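\documentclass[nofootinbib,prd,reprint]{revtex4-2}

\usepackage{amsmath,amssymb,bm}
\usepackage{hyperref}

\newcommand{\cU}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\beps}{\bm{\varepsilon}}

\begin{document}

\title{\boldmath Exact electroweak predictions of dark $Z$ bosons and a $W$ mass shift with $S=T=0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the tree-level electroweak predictions of any number of dark $Z$ bosons, without expanding in the kinetic mixing $\varepsilon$ or the mass mixing $\varepsilon_Z$. Nonstandard values of the $W$ mass and the $Z$ couplings can be realized if and only if two explicit inequalities hold, one of which is $U>0$. They are then realized by a unique single dark $Z$ boson, whose mass and mixings we give in closed form. The allowed region contains a line with $S=T=0$: a dark $Z$ boson of mass close to $\sqrt2\,m_W\simeq114~\mathrm{GeV}$ can raise $m_W$ while all $Z$ couplings to fermions keep exactly their standard model values. Conversely, such a shift requires a dark boson at or below this mass, with a minimum coupling to electrons and a minimum change in the neutron weak charge. We also show that the known relation $S=-U$ is a special case of an exact statement: $m_W^2\sin^2\theta_W(Q^2)$ is unshifted at every $Q^2$ if and only if the kinetic mixing vanishes. Finally, we find all neutral current amplitudes at a given $Q^2$ that are compatible with a given $W$ mass and given $Z$ couplings.
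\end{abstract}

\maketitle

\section{Introduction}

The standard model (SM) passes the electroweak precision tests at the per mille level~\cite{Gfitter}, but it has no candidate for dark matter. A hidden sector that supplies one may have gauge bosons of its own. As measurements of the $W$ mass and the weak mixing angle improve, it is useful to know exactly which deviations these bosons can produce, and what a deviation would imply for their masses.

In the dark $Z$ model~\cite{DLM}, a new gauge boson $Z_d$ reaches the SM fermions through a kinetic mixing $\varepsilon$~\cite{Holdom86} and an independent mass mixing $\varepsilon_Z$. Davoudiasl, Enomoto, Lee, Lee, and Marciano~\cite{DELLM} computed its $S$, $T$, and $U$ parameters~\cite{PT} to second order in the mixings, using the method of Refs.~\cite{Holdom91,Burgess}. They found $S=-U$ for $\varepsilon=0$. In this limit they could accommodate the CDF value of the $W$ mass~\cite{CDF} for $m_{Z_d}\gtrsim130~\mathrm{GeV}$, with each oblique parameter inside its $2\sigma$ range.

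Later work on a single $Z_d$ includes global fits~\cite{SunXing,BCH} and the one-loop oblique corrections~\cite{ChiangEnomoto}. An exact mass relation was studied in Ref.~\cite{BHS}, and two extra Abelian factors were treated at small mixing in Ref.~\cite{HR}. Reference~\cite{Cai} had already noted that kinetic mixing gives a positive $U$ and that mass mixing can offset the accompanying negative $T$. A shift in $m_W$ alone corresponds to a nonzero $U$ with $S=T=0$. Although fits to the CDF result allow a large $U$~\cite{Lu,Asadi}, this option is usually set aside because $U$ first arises at dimension eight~\cite{GW}.

In this paper, we solve the tree-level problem for any number $N$ of dark bosons and to all orders in the mixings. First, we give necessary and sufficient conditions on the $W$ mass and the $Z$ couplings. Whenever they hold, one dark boson is enough, and the observables fix its parameters.

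Second, we show that the minimal renormalizable dark $Z$ model can generate $U$ alone. This happens at
\begin{equation}
\label{eq:headline}
m_{Z_d}^2=m_W^2+m_{W0}^2,
\end{equation}
where $m_{W0}$ is the SM value of the $W$ mass. For any $N$, the right-hand side is the optimal upper limit on the squared mass of the lightest dark boson in a model with $S=T=0$ and $U\neq0$. To our knowledge, neither this solution nor the complete allowed region has been given before.

Third, we connect these results to the running weak mixing angle. We extend $S=-U$ to all $N$ and $Q^2$, prove a converse, and obtain optimal bounds on low-energy amplitudes.

Our tools are sum rules for the neutral gauge bosons. Their use to obtain necessary conditions goes back to Refs.~\cite{GeorgiWeinberg,Bjorken,Langacker}. The additional step here is to show that three sum rules exhaust the predictions of the model, and to solve them in terms of observables.

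Section~\ref{sec:model} defines the model and derives the sum rules. Section~\ref{sec:W} treats the $W$ mass and the $Z$ couplings, and Sec.~\ref{sec:running} the running weak mixing angle. We conclude in Sec.~\ref{sec:summary}. Appendix~\ref{app:converse} proves that the sum rules are sufficient, and Appendix~\ref{app:Higgs} gives an explicit Higgs sector.

\section{\boldmath Dark $Z$ model with $N$ gauge bosons}
\label{sec:model}

We add Abelian gauge fields $\bm X=(X_1,\dots,X_N)$ under which the SM fermions are neutral. The Abelian kinetic terms are
\begin{equation}
\label{eq:kin}
\mathcal L_{\rm kin}=-\frac14\hat B_{\mu\nu}\hat B^{\mu\nu}
+\frac{\beps\cdot\bm X_{\mu\nu}}{2c_W}\hat B^{\mu\nu}
-\frac14\bm X_{\mu\nu}\cdot\bm X^{\mu\nu}.
\end{equation}
The symbols $s_W$, $c_W$, and $t_W=g'/g$ always refer to the angle in the Lagrangian. Positivity of the kinetic energy requires $|\beps|<c_W$, and we write $\eta=(1-|\beps|^2/c_W^2)^{-1/2}$.

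The Higgs sector contains any number of SM singlets and of doublets $\Phi_j$ with $Y=1/2$. The doublets have neutral vacuum expectation values (VEVs) $v_j/\sqrt2$, with $v^2=\sum_jv_j^2=(\sqrt2G_F)^{-1}$. Let $\bm q_j$ be their dark charges multiplied by the gauge couplings, and let $\bar{\bm q}=\sum_jv_j^2\bm q_j/v^2$. The $W$ mass is $m_W=gv/2$, and the neutral mass terms are
\begin{equation}
\label{eq:mass}
\mathcal L_{\rm mass}=\frac12\tilde m_Z^2\bigl(\hat Z-\beps_Z\cdot\bm X\bigr)^2
+\frac12\bm X^TM_X^2\bm X .
\end{equation}
Here $\hat Z=c_W\hat W^3-s_W\hat B$, $\tilde m_Z=m_W/c_W$, and $\beps_Z=2\bar{\bm q}/g_Z$ with $g_Z=g/c_W$. The matrix $M_X^2$ is the sum of $\sum_jv_j^2(\bm q_j-\bar{\bm q})(\bm q_j-\bar{\bm q})^T$ and the singlet or Stueckelberg masses. We take it to be positive definite, so that only the photon is massless. It is otherwise arbitrary (see Appendix~\ref{app:Higgs}). For $N=1$, our $\varepsilon$ and $\varepsilon_Z$ are those of Ref.~\cite{DELLM}.

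The mass eigenstates are the photon $A$, the observed $Z\equiv Z_0$, and the dark bosons $Z_1,\dots,Z_N$. We denote their masses by $m_n=r_nm_Z$, so $r_0=1$. The inputs are $\alpha$, $G_F$, and $m_Z$, and we define
\begin{equation}
a=\frac{\pi\alpha}{\sqrt2G_Fm_Z^2}\equiv s_0^2c_0^2,\qquad x=\frac{m_W^2}{m_Z^2},
\end{equation}
where $s_0^2=1-c_0^2<1/2$. In the SM, $m_W$ equals $m_{W0}\equiv c_0m_Z$.

The photon is the direction $(\hat W^3,\hat B,\bm X)=(s_W,c_W,\bm 0)$ in field space. Hence $e=gs_W$, which is equivalent to
\begin{equation}
\label{eq:sW}
s_W^2=a/x .
\end{equation}
We expand the gauge fields in mass eigenstates as
\begin{align}
g\hat W^3&=\frac{2m_Z}{v}\Bigl(\sqrt a\,A+\sum_{n=0}^Nw_nZ_n\Bigr),\nonumber\\
g'\hat B&=\frac{2m_Z}{v}\Bigl(\sqrt a\,A+\sum_{n=0}^Ny_nZ_n\Bigr),
\label{eq:expand}
\end{align}
and $\bm X=\sum_n\bm\chi_nZ_n$. The boson $Z_n$ then couples to a chiral fermion with strength $(2m_Z/v)(w_nT_3+y_nY)$.

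Let $K$ and $M^2$ be the kinetic and mass matrices in the basis $(\hat W^3,\hat B,\bm X)$, and let the columns of $E$ be the mass eigenstates. From $E^TKE=1$ and $E^TM^2E=D$, with $D$ diagonal, we have
\begin{equation}
EE^T=K^{-1},\qquad EDE^T=K^{-1}M^2K^{-1}.
\end{equation}
The field $\hat W^3$ has no kinetic mixing. The $\hat W^3\hat W^3$ and $\hat W^3\hat B$ entries of the first matrix are therefore $1$ and $0$, and the $\hat W^3\hat W^3$ entry of the second is $m_W^2$. This gives
\begin{align}
&\sum_{n=0}^Nw_n^2=x-a,\qquad \sum_{n=0}^Nw_ny_n=-a,\nonumber\\
&\sum_{n=0}^Nw_n^2r_n^2=x^2 .
\label{eq:sumrules}
\end{align}
For $N=1$, the last equation is the mass relation of Ref.~\cite{BHS}.

There are no further restrictions. \emph{Every set of positive masses and real couplings that obeys Eq.~(\ref{eq:sumrules}) arises from a Lagrangian of the form (\ref{eq:kin}) and (\ref{eq:mass}).} We construct it in Appendix~\ref{app:converse}.

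Two more identities will be needed. The orthogonality of $Z_n$ to the photon with respect to $K$, and the $\hat W^3$ row of $M^2E=KED$, read
\begin{align}
\label{eq:epschi}
\sqrt a\;\beps\cdot\bm\chi_n&=s_W^2w_n+c_W^2y_n,\\
\label{eq:epsZchi}
\beps_Z\cdot\bm\chi_n&=\frac{c_W}{\sqrt x}\Bigl(w_n-y_n-\frac{r_n^2w_n}{x}\Bigr).
\end{align}

Throughout, ``exact'' means at tree level and to all orders in $\beps$ and $\beps_Z$. When comparing with data, we add the resulting shifts to the radiatively corrected SM predictions, as in Ref.~\cite{DELLM}. Loops of new particles~\cite{BCH,ChiangEnomoto} are not included. The extraction of the $Z$ couplings from data also assumes that the $Z$ is an isolated resonance with no dark decay channel.

\section{\boldmath $W$ boson mass and the $Z$ couplings}
\label{sec:W}

\subsection{\boldmath Exact $S$, $T$, and $U$ parameters}

We write the $Z$ coupling to a fermion of charge $Q_f$ as $(2m_Z/v)\sqrt\rho\,(T_3-\bar s^2Q_f)$. With $\bar c^2=1-\bar s^2$, this means
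\begin{equation}
w_0=\sqrt\rho\,\bar c^2,\qquad y_0=-\sqrt\rho\,\bar s^2 .
\end{equation}
The $Z$ widths and asymmetries measure $\rho$ and $\bar s^2$. We call $(x,\rho,\bar s^2)$ the pole data, and consider the range $x>1/2$, $\rho>0$, $0<\bar s^2<1$.

Separating the $n=0$ terms in Eq.~(\ref{eq:sumrules}) gives
\begin{align}
\label{eq:U}
\cU&\equiv x-a-\rho\bar c^4=\sum_{n\ge1}w_n^2,\\
\label{eq:P}
\cP&\equiv\rho\bar s^2\bar c^2-a=\sum_{n\ge1}w_ny_n,\\
\label{eq:R}
\cR&\equiv x^2-\rho\bar c^4=\sum_{n\ge1}w_n^2r_n^2 .
\end{align}
Thus the pole data measure three moments of the dark spectrum.

We define the oblique parameters beyond linear order by
\begin{equation}
\label{eq:STU}
\alpha S=4\cP,\qquad\alpha T=\rho-1,\qquad\alpha U=\frac{4\bar s^2}{\bar c^2}\,\cU .
\end{equation}
To first order in the deviations from the SM, these definitions give
\begin{align}
\bar s^2-s_0^2&\simeq\frac{\alpha(S-4s_0^2c_0^2T)}{4(c_0^2-s_0^2)},\\
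\label{eq:linear}
x-c_0^2&\simeq\alpha c_0^2\left[\frac{2c_0^2T-S}{2(c_0^2-s_0^2)}+\frac{U}{4s_0^2}\right],
\end{align}
which are the standard relations~\cite{PT,Burgess}.

Using $\bar c^2\cP+\bar s^2\cU=x\bar s^2-a$ and Eq.~(\ref{eq:epschi}), we find
\begin{equation}
\label{eq:SplusU}
\alpha(S+U)=\frac{4(x\bar s^2-a)}{\bar c^2}
=-\frac{4x}{\bar c^2}\sqrt{\frac a\rho}\;\beps\cdot\bm\chi_0 .
\end{equation}
Hence $S=-U$ holds for any $N$ when $\beps=\bm0$, and it is equivalent to the observable relation
\begin{equation}
\label{eq:polerelation}
m_W^2\,\bar s^2=\frac{\pi\alpha}{\sqrt2G_F}.
\end{equation}
At linear order, $S+U$ is the parameter $S_W$ of Ref.~\cite{MR}, whose connection with this product is well known.

\subsection{\boldmath Allowed region and the equivalent dark $Z$ boson}
\label{sec:region}

The possible pole data are characterized as follows.

\emph{Pole data different from those of the SM occur in a dark $Z$ model if and only if}
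\begin{equation}
\label{eq:region}
\cU>0\quad\text{and}\quad\cR>0 .
\end{equation}
\emph{They then occur for $N=1$, with $m_{Z_d}=m_*$, $\varepsilon=\varepsilon_*$, and $\varepsilon_Z=\varepsilon_{Z*}$ given by}
\begin{align}
\label{eq:mstar}
m_*^2&=m_Z^2\,\cR/\cU,\\
\label{eq:epsstar}
\eta_*\varepsilon_*t_W&=\sqrt{\rho/\cU}\;\bigl(\bar s^2-s_W^2\bigr),\\
\label{eq:epsZstar}
\eta_*\varepsilon_{Z*}&=\sqrt{\rho/\cU}\;\frac{c_W^2}{x}\bigl(\bar c^2-x\bigr).
\end{align}
\emph{This solution is unique up to $X\to-X$. Every model with the same pole data satisfies}
\begin{gather}
\label{eq:massbound}
\min_{n\ge1}m_n\le m_*\le\max_{n\ge1}m_n,\\
\label{eq:mixbound}
|\beps|\ge|\varepsilon_*|,\qquad|\beps_Z|\ge|\varepsilon_{Z*}| .
\end{gather}
Here $s_W^2=a/x$ and $\eta_*^2=1+(\eta_*\varepsilon_*)^2/c_W^2$, so the solution is explicit. We call it the equivalent dark $Z$ boson.

To prove necessity, note that $\cU\ge0$ by Eq.~(\ref{eq:U}), and that $\cU>0$ implies $\cR>0$. If $\cU=0$, all $w_n$ with $n\ge1$ vanish, and so $\cP=\cR=0$. Then $\cR-\cU=x^2-x+a=0$ gives $x=c_0^2$. The remaining equations, $\rho\bar c^4=c_0^4$ and $\rho\bar s^2\bar c^2=s_0^2c_0^2$, give the SM values $\bar s^2=s_0^2$ and $\rho=1$.

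For sufficiency, take one dark boson with
\begin{equation}
\label{eq:single}
w_1=\sqrt{\cU},\qquad y_1=\cP/\sqrt{\cU},\qquad r_1^2=\cR/\cU .
\end{equation}
The sum rules hold, so Appendix~\ref{app:converse} provides a Lagrangian. For general $N$, $m_*^2$ is the average of the $m_n^2$ with weights $w_n^2$. This proves Eq.~(\ref{eq:massbound}), even if only bosons with $w_n\neq0$ are counted.

It remains to find the mixings. For any $N$, the kinetic quadratic form is
\begin{equation}
(\hat W^3)^2+\Bigl(\hat B-\frac{\beps\cdot\bm X}{c_W}\Bigr)^2+|\bm X|^2-\frac{(\beps\cdot\bm X)^2}{c_W^2}.
\end{equation}
On the $Z$ eigenvector it equals one, and Eq.~(\ref{eq:epschi}) reduces the second term to $t_W^2(\hat W^3)^2$. Since $\hat W^3=w_0/\sqrt x$ there, we obtain
\begin{equation}
\label{eq:xi}
|\bm\chi_0|^2-\frac{(\beps\cdot\bm\chi_0)^2}{c_W^2}=\frac{\cU}{x-a}\equiv\sin^2\xi .
\end{equation}
For $N=1$, $\xi$ is the usual $Z$-$Z_d$ mixing angle. We take $\sin\xi>0$.

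Equation~(\ref{eq:xi}) shows that $\bm\chi_0\neq\bm0$. Let $\varepsilon_*$ and $\varepsilon_{Z*}$ be the components of $\beps$ and $\beps_Z$ along $-\bm\chi_0$. Then $|\bm\chi_0|=\eta_*\sin\xi$, and Eqs.~(\ref{eq:epschi}) and (\ref{eq:epsZchi}) with $n=0$ become Eqs.~(\ref{eq:epsstar}) and (\ref{eq:epsZstar}). The pole data therefore fix these two components in every model. This proves both Eq.~(\ref{eq:mixbound}) and the uniqueness for $N=1$.

One consequence is that additional dark bosons can never improve a fit to the pole data. Another is that the bounds (\ref{eq:massbound}) and (\ref{eq:mixbound}) are optimal, since the equivalent boson saturates all of them.

The mass formula becomes more transparent in terms of
\begin{equation}
x_\infty\equiv\frac{m_\infty^2}{m_Z^2}=a+\rho\bar c^4 .
\end{equation}
The mass $m_\infty$ depends only on the $Z$ couplings and the inputs. It is the $W$ mass they would imply for $U=0$. We have $\cU=x-x_\infty$, so $m_W\ge m_\infty$ in every model. Inserting $\cR=x^2-x_\infty+a$ in Eq.~(\ref{eq:mstar}) gives
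\begin{equation}
\label{eq:mstar2}
\frac{m_*^2}{m_Z^2}=x+x_\infty+\frac{(x_\infty-c_0^2)(x_\infty-s_0^2)}{x-x_\infty}.
\end{equation}
For small deviations, this reduces to
\begin{equation}
\label{eq:mstarSTU}
\frac{m_*^2}{m_Z^2}\simeq2c_0^2+2s_0^2\,\frac{2c_0^2T-S}{U}.
\end{equation}

We note that $\tilde m_Z^2=m_Z^2\cos^2\xi+m_*^2\sin^2\xi$. In these variables, the first inequality of Eq.~(\ref{eq:massbound}) is Langacker's bound on the mixing angle~\cite{Langacker}. Equation~(\ref{eq:mstar2}) expresses it through observables for arbitrary kinetic mixing, and the argument above shows that it is also sufficient. That is, data in the region (\ref{eq:region}) can be produced with all dark masses at or above $M$ if and only if $M\le m_*$.

For $M>\sqrt2m_W$ and small deviations, this criterion gives the optimal window
\begin{equation}
\label{eq:window}
\Delta m_\infty\le\Delta m_W\le\frac{M^2-m_Z^2}{M^2-2m_{W0}^2}\,\Delta m_\infty ,
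\end{equation}
where both shifts are measured from $m_{W0}$. The lower edge is approached as the dark bosons become infinitely heavy.

\subsection{\boldmath A dark $Z$ boson with $S=T=0$}
\label{sec:Uonly}

We now require the $Z$ couplings to be exactly those of the SM, $\rho=1$ and $\bar s^2=s_0^2$. Then $S=T=0$ and
\begin{equation}
\cU=x-c_0^2,\qquad\cP=0,\qquad\cR=x^2-c_0^4 .
\end{equation}
Both conditions in Eq.~(\ref{eq:region}) reduce to $x>c_0^2$, and $\cR/\cU=x+c_0^2$. Section~\ref{sec:region} therefore gives the following result.

\emph{With the $Z$ couplings fixed at their SM values, every $m_W>m_{W0}$ can be realized, and no $m_W<m_{W0}$ can. For $N=1$, the solution is}
\begin{gather}
m_{Z_d}^2=m_W^2+m_{W0}^2,\nonumber\\
\eta\varepsilon t_W=\frac{s_0^2}{x}\sqrt{x-c_0^2},\qquad
\eta\varepsilon_Z=-\frac{c_W^2}{x}\sqrt{x-c_0^2}.
\label{eq:Uonly}
\end{gather}
\emph{For any $N$, a nonzero shift requires a dark boson with $w_n\ne0$ and $m_n^2\le m_W^2+m_{W0}^2$.}

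For realistic shifts this mass is close to $114~\mathrm{GeV}$, up to radiative corrections. It does not grow as the shift becomes small. Since $y_1=0$, the dark boson of Eq.~(\ref{eq:Uonly}) couples only to the left-handed isospin current,
\begin{equation}
\label{eq:J3}
\mathcal L_d=-\frac2v\sqrt{m_W^2-m_{W0}^2}\;J_3^\mu Z_{d\mu}.
\end{equation}
The $ZWW$ coupling is proportional to $w_0$, so it also keeps its SM value.

We can check the solution against the second-order formulas of Ref.~\cite{DELLM}. With $r=m_{Z_d}/m_Z$ and $\xi\simeq(\varepsilon_Z+\varepsilon t_W)/(1-r^2)$, they can be written as
\begin{align}
\alpha S&\simeq4s_Wc_W\,\xi\,(\varepsilon-s_Wc_W\xi),\nonumber\\
\alpha T&\simeq\xi\bigl[(r^2-2)\xi+2\varepsilon t_W\bigr],\nonumber\\
\alpha U&\simeq4s_W^2c_W^2\xi^2 .
\end{align}
At small mixing, Eq.~(\ref{eq:Uonly}) becomes
\begin{equation}
\label{eq:UonlyLO}
r^2\simeq2c_W^2,\qquad\varepsilon\simeq s_Wc_W\xi,\qquad\varepsilon_Z\simeq-c_W^2\xi ,
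\end{equation}
and both $S$ and $T$ vanish. The two mixings have comparable size and opposite sign, so the solution is absent from the limits $\varepsilon\to0$ and $\varepsilon_Z\to0$. It does not conflict with the operator counting of Ref.~\cite{GW}, because $Z_d$ is not heavy. It does require two relations among the three parameters, and we know of no symmetry that enforces them.

The upper limit on the mass extends to general $Z'$ models with doublet and singlet VEVs. Suppose that the SM fermions carry dark charges, with flavor-diagonal lepton couplings and no mixing with exotic fermions. Muon decay is then unchanged. The dark charges commute with $SU(2)_L$, so $w_0$ is still the difference between the $Z$ couplings of $\nu_L$ and $e_L$. If these have their SM values, Eqs.~(\ref{eq:U}) and (\ref{eq:R}) again give $m_W\ge m_{W0}$ and the same mass limit.

Returning to neutral SM fermions, we show that the light states cannot all decouple from electrons. Neglecting the electron mass,
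\begin{equation}
\frac{\Gamma(Z_n\to e^+e^-)}{m_n}=\frac{\sqrt2G_Fm_Z^2}{6\pi}
\left[\frac{(w_n+y_n)^2}{4}+y_n^2\right].
\end{equation}
The bracket equals $w_n^2/5+(5/4)(y_n+w_n/5)^2$ and is thus at least $w_n^2/5$. By Eq.~(\ref{eq:R}), the dark bosons with $m_n\ge\Lambda$ contribute at most $\cU m_*^2/\Lambda^2$ to $\cU$. Hence, for any pole data in the region (\ref{eq:region}) and any $\Lambda>m_*$,
\begin{align}
&\sum_{n\ge1,\;m_n<\Lambda}\frac{\Gamma(Z_n\to e^+e^-)}{m_n}\nonumber\\
&\qquad\ge\frac{\sqrt2G_F}{30\pi}\bigl(m_W^2-m_\infty^2\bigr)\Bigl(1-\frac{m_*^2}{\Lambda^2}\Bigr).
\label{eq:production}
\end{align}

For narrow resonances, $12\pi^2$ times the left-hand side is the integrated production cross section $\int ds\,\sigma$ in $e^+e^-$ collisions. It does not depend on how the bosons decay. For $S=T=0$ and $\Lambda=200~\mathrm{GeV}$, it is at least $2\times10^{-4}\,(\Delta m_W/10~\mathrm{MeV})$ times that of the $Z$. This sets a definite target for searches by radiative return.

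\subsection{Comparison with the current data}
\label{sec:data}

The following estimates use $s_0^2\simeq0.2312$, $\alpha\simeq1/128$, and Gaussian propagation of published errors. They are not a new global fit.

The present average is $m_W=80.3625(77)~\mathrm{GeV}$, and the SM prediction is $80.3558(61)~\mathrm{GeV}$~\cite{Gfitter}. The difference is $\Delta m_W=7\pm10~\mathrm{MeV}$. The CDF value $80.4335(94)~\mathrm{GeV}$~\cite{CDF} corresponds to $78\pm11~\mathrm{MeV}$. It disagrees with the other measurements and is not part of the average, so we use it only as a benchmark.

Reference~\cite{Gfitter} finds
\begin{equation}
S=0.03(10),\quad T=0.05(12),\quad U=-0.03(9),
\end{equation}
with a correlation of $0.92$ between $S$ and $T$. The $2\sigma$ limit $U<0.15$ and Eq.~(\ref{eq:xi}) give $\sin\xi\lesssim0.04$ for the total dark admixture in the $Z$, whatever the number of dark bosons. The values of $S$ and $T$ give $\Delta m_\infty\simeq14\pm29~\mathrm{MeV}$. If all dark bosons lie above $200~\mathrm{GeV}$, Eq.~(\ref{eq:window}) confines $\Delta m_W$ between $\Delta m_\infty$ and about $1.2\,\Delta m_\infty$.

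For $\beps=\bm0$, Eq.~(\ref{eq:polerelation}) predicts $\Delta m_W/m_W\simeq-\Delta\bar s^2/(2\bar s^2)$. The effective leptonic angle is $0.23150(16)$ from lepton colliders and $0.23149(21)$ from hadron colliders, while the SM value is $0.231494(56)$~\cite{Gfitter}. Treating the errors as independent, we find $\Delta m_W\simeq0\pm24~\mathrm{MeV}$. Pure mass mixing is therefore nearly $3\sigma$ away from the published CDF value, for any number of bosons and any masses.

Kinetic mixing removes this tension. For example, Ref.~\cite{DELLM} used a fit including CDF with central values $(S,T,U)=(0.06,0.11,0.14)$~\cite{Lu}. By Eqs.~(\ref{eq:mstar})--(\ref{eq:epsZstar}), all three are reproduced by
\begin{equation}
m_{Z_d}\simeq126~\mathrm{GeV},\quad\varepsilon\simeq0.024,\quad\varepsilon_Z\simeq-0.048 .
\end{equation}
The solution (\ref{eq:Uonly}) reaches the CDF central value with no change in the $Z$ couplings. Both points lie below the limit of $130~\mathrm{GeV}$ that Ref.~\cite{DELLM} obtained for $\varepsilon=0$. Table~\ref{tab:bench} lists three points with $S=T=0$.

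\begin{table}[t]
\begin{center}
\begin{tabular}{|c|ccc|}\hline
$\Delta m_W$ (MeV) & 7 & 26 & 78\\\hline
$\xi$ & 0.015 & 0.029 & 0.051\\
$\varepsilon$ & 0.006 & 0.012 & 0.021\\
$\varepsilon_Z$ & $-0.012$ & $-0.022$ & $-0.039$\\
$\Gamma(Z_d\to e^+e^-)$ (MeV) & 0.03 & 0.10 & 0.31\\
$10^4\,\Delta Q_W^p$ & 0.9 & 3.2 & 9.7\\\hline
\end{tabular}
\caption{Points with $S=T=0$ and $m_{Z_d}\simeq114~\mathrm{GeV}$, at leading order in the mixings. The columns correspond to the present $W$ mass average, its $2\sigma$ upper edge, and the CDF value. The last row is derived in Sec.~\ref{sec:low}.}
\label{tab:bench}
\end{center}
\end{table}

Direct searches must be considered separately. If $Z_d$ decays only to SM fermions, Eq.~(\ref{eq:J3}) gives $\mathrm{BR}(Z_d\to\mu^+\mu^-)\simeq1/21$, and the dimuon search of Ref.~\cite{CMSdimuon} is a strong constraint. As proposed in Ref.~\cite{DELLM}, a dark Dirac fermion of mass $50~\mathrm{GeV}$ dilutes this signal without opening a new $Z$ decay. With coupling $g_d$, it adds about $2g_d^2~\mathrm{GeV}$ to the $Z_d$ width, compared with a visible width below $7~\mathrm{MeV}$ for the points in Table~\ref{tab:bench}. We have not recast the dimuon, monojet, or monophoton searches, and we do not claim that every point passes them.

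\section{Running weak mixing angle}
\label{sec:running}

Away from the $Z$ pole, the exchange of the dark bosons must be included. For spacelike momentum transfer $q^2=-Q^2$, we set $\tau=Q^2/m_Z^2$. The neutral current amplitude is proportional to
\begin{equation}
\frac{e^2Q_fQ_f'}{Q^2}+\frac4{v^2}\sum_{n=0}^N
\frac{(w_nT_3+y_nY)(w_nT_3'+y_nY')}{r_n^2+\tau}.
\end{equation}
After substituting $Y=Q_f-T_3$, the terms containing $T_3$ or $T_3'$ define the running parameters
\begin{align}
\label{eq:rhoQ}
\frac{\rho_{\rm NC}(Q^2)}{1+\tau}&=\sum_{n=0}^N\frac{(w_n-y_n)^2}{r_n^2+\tau},\\
\label{eq:sQ}
\frac{\rho_{\rm NC}(Q^2)\sin^2\theta_W(Q^2)}{1+\tau}&=-\sum_{n=0}^N\frac{(w_n-y_n)\,y_n}{r_n^2+\tau}.
\end{align}
The remaining term is proportional to $Q_fQ_f'$ and conserves parity. In the SM these definitions give $\rho_{\rm NC}=1$ and $\sin^2\theta_W(Q^2)=s_0^2$, to which the usual loop-induced running is to be added.

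\subsection{Vanishing kinetic mixing}

The relation $S=-U$ has the following extension. \emph{For any $N$ and any mass mixing,}
\begin{equation}
\label{eq:allQ}
m_W^2\sin^2\theta_W(Q^2)=\frac{\pi\alpha}{\sqrt2G_F}
\end{equation}
\emph{holds for all $Q^2$ if and only if $\beps=\bm0$.}

To see this, let $z_n=s_W^2w_n+c_W^2y_n$, so that $w_n-y_n=(w_n-z_n)/c_W^2$. By Eqs.~(\ref{eq:sW}), (\ref{eq:rhoQ}), and (\ref{eq:sQ}), Eq.~(\ref{eq:allQ}) is equivalent to
\begin{equation}
\label{eq:zcond}
\sum_{n=0}^N\frac{(w_n-z_n)\,z_n}{r_n^2+\tau}=0 .
\end{equation}
If $\beps=\bm0$, every $z_n$ vanishes by Eq.~(\ref{eq:epschi}), and Eq.~(\ref{eq:zcond}) holds.

Conversely, the sum rules give $\sum_nw_nz_n=s_W^2(x-a)-c_W^2a=0$. Multiplying Eq.~(\ref{eq:zcond}) by $\tau$ and taking $\tau\to\infty$ then gives $\sum_nz_n^2=0$. Thus $\beps\cdot\bm\chi_n=0$ for all $n$. The $\bm\chi_n$ span the dark field space because $E$ is invertible, so $\beps=\bm0$.

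Pure mass mixing therefore moves the whole running curve by one constant, which is fixed by the $W$ mass. A $Q^2$-dependent deviation in $\sin^2\theta_W$ requires kinetic mixing.

\subsection{Effects of general mixing}
\label{sec:low}

For given pole data, the only unknown part of the amplitude is the matrix
\begin{equation}
G=\sum_{n\ge1}\frac{1}{r_n^2+\tau}
\begin{pmatrix}w_n^2&w_ny_n\\w_ny_n&y_n^2\end{pmatrix}.
\end{equation}
For the equivalent dark $Z$ boson, it takes the value
\begin{equation}
G_*=\frac{1}{\cR+\tau\,\cU}
\begin{pmatrix}\cU^2&\cU\cP\\\cU\cP&\cP^2\end{pmatrix}.
\end{equation}

\emph{Fix $Q^2\ge0$ and pole data in the region (\ref{eq:region}). A real symmetric matrix $G$ occurs in a dark $Z$ model with these data if and only if}
\begin{equation}
\label{eq:matrixbound}
\Delta\equiv G-G_*\succeq0\quad\text{and}\quad\tau G_{11}<\cU .
\end{equation}
\emph{Three dark bosons always suffice.} Here $\Delta\succeq0$ means that $\Delta$ is positive semidefinite.

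The second condition is necessary because $r_n^2>0$. For the first, take any real $k=(k_1,k_2)$ and define vectors $p$ and $f$ with components
\begin{equation}
p_n=w_n\sqrt{r_n^2+\tau},\qquad f_n=\frac{k_1w_n+k_2y_n}{\sqrt{r_n^2+\tau}},
\end{equation}
for $n\ge1$. Equations~(\ref{eq:U})--(\ref{eq:R}) and the Cauchy-Schwarz inequality give
\begin{equation}
\label{eq:CS}
k^T\Delta k=|f|^2-\frac{(p\cdot f)^2}{|p|^2}\ge0 .
\end{equation}

For sufficiency, suppose first that $\Delta_{11}>0$. With $r_*=m_*/m_Z$ and $0<t<1$, take two bosons with
\begin{align}
r_1^2&=t\,r_*^2,& w_1^2&=\cU/(1+t),\nonumber\\
r_2^2&=r_*^2/t,& w_2^2&=t\,\cU/(1+t).
\end{align}
They reproduce $\cU$ and $\cR$ for every $t$. Their $G_{11}$ is continuous in $t$. It tends to $(G_*)_{11}$ as $t\to1$, and to $\cU/\tau$ as $t\to0$ (to infinity if $\tau=0$). Some $t$ therefore gives the required $G_{11}$. Since $r_1\neq r_2$, the two linear equations that fix $\cP$ and $G_{12}$ can be solved for $y_1$ and $y_2$.

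For two bosons, the space orthogonal to $p$ is one dimensional, so the form (\ref{eq:CS}) has rank one. This means $\Delta_{22}=\Delta_{12}^2/\Delta_{11}$, the smallest value allowed by positivity. A third boson with $w_3=0$ raises $\Delta_{22}$ by any desired amount and changes nothing else. If instead $\Delta_{11}=0$, positivity gives $\Delta_{12}=0$, and we add such a boson to the equivalent one. In both cases the sum rules hold, and Appendix~\ref{app:converse} completes the proof.

Choosing $k=(1,-1)$ at $Q^2=0$ gives the optimal bound
\begin{equation}
\rho_{\rm NC}(0)\ge\rho+\frac{(\cU-\cP)^2}{\cR}.
\end{equation}
For $S=T=0$, it becomes
\begin{equation}
\label{eq:rhofloor}
\rho_{\rm NC}(0)-1\ge\frac{m_W^2-m_{W0}^2}{m_W^2+m_{W0}^2}\simeq\frac{\Delta m_W}{m_W}.
\end{equation}
The weak charges are $Q_W^n=-\rho_{\rm NC}$ and $Q_W^p=-Q_W^e=\rho_{\rm NC}(1-4\sin^2\theta_W)$, evaluated at $Q^2=0$. A $W$ mass shift that leaves the $Z$ couplings unchanged must therefore lower the neutron weak charge by at least the right-hand side of Eq.~(\ref{eq:rhofloor}). No choice of additional dark bosons can cancel this effect.

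The single boson of Eq.~(\ref{eq:Uonly}) saturates the bound. Its full $Q^2$ dependence is
\begin{equation}
\rho_{\rm NC}(Q^2)=\frac{s_0^2}{\sin^2\theta_W(Q^2)}
=1+\frac{(x-c_0^2)(1+\tau)}{x+c_0^2+\tau}.
\end{equation}
At low energies, this predicts
\begin{equation}
\Delta Q_W^p=-\Delta Q_W^e=-\Delta Q_W^n\simeq\frac{\Delta m_W}{m_W},
\end{equation}
with no change in the weak charge of ${}^{12}$C. If MOLLER~\cite{MOLLER} or the proton run of P2~\cite{P2} is analyzed with the SM value of $\rho_{\rm NC}$, the apparent shift in $\sin^2\theta_W$ is $-\Delta m_W/(4m_W)$. For the CDF benchmark this is $-2.4\times10^{-4}$, comparable to the planned precision. It is at least three times smaller for shifts allowed by the present average.

\section{Summary and conclusion}
\label{sec:summary}

We have found the complete set of $W$ masses and $Z$ couplings that any number of dark $Z$ bosons can produce at tree level. Apart from the SM point, it is the region $\cU>0$, $\cR>0$. Each point corresponds to one equivalent dark $Z$ boson, given by Eqs.~(\ref{eq:mstar})--(\ref{eq:epsZstar}). Among all models with the same pole data, this one has the heaviest lightest state, the smallest kinetic and mass mixings, and the smallest exchange matrix at spacelike momenta.

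The relation $S=-U$ of Ref.~\cite{DELLM} describes one surface in this region. We have extended it to all $N$ and $Q^2$ and shown that the extension characterizes vanishing kinetic mixing. The region also contains the line $S=T=0$, on which a single dark $Z$ boson near $114~\mathrm{GeV}$ raises $m_W$ and leaves the $Z$ couplings to fermions unchanged. In this class of models, any such shift must be positive and requires a dark boson no heavier than that. It also implies the lower bounds (\ref{eq:production}) and (\ref{eq:rhofloor}), which can be tested at $e^+e^-$ colliders and in parity violation experiments.

These conclusions assume doublet and singlet VEVs and neglect loops of new particles. Any additional contribution to $S$, $T$, or $U$ must be subtracted before Eq.~(\ref{eq:mstarSTU}) is applied, and this matters more as $U$ becomes smaller. A one-loop and collider study of the region near $114~\mathrm{GeV}$ remains to be done.

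\appendix

\section{Construction of the Lagrangian from the sum rules}
\label{app:converse}

Let $r_n>0$, $w_n$, and $y_n$ satisfy Eq.~(\ref{eq:sumrules}). The second sum rule shows that the $w_n$ do not all vanish, so the first gives $x>a$. We may therefore set $s_W^2=a/x$, $g=2m_Z\sqrt x/v$, and $g'=gt_W$.

Start from canonical fields $A,Z_0,\dots,Z_N$ with the given masses, and define $\hat W^3$ and $\hat B$ by Eq.~(\ref{eq:expand}). Let $X_1,\dots,X_N$ be independent linear combinations of the $Z_n$ whose coefficient vectors are orthogonal to $(w_0,\dots,w_N)$.

The plane $\bm X=\bm0$ consists of the configurations with $Z_n=\sigma w_n$ and arbitrary $A$. On this plane, the first two sum rules give
\begin{align}
\sqrt x\,\hat W^3&=\sqrt a\,A+(x-a)\sigma,\nonumber\\
\sqrt x\,t_W\hat B&=\sqrt a\,A-a\sigma .
\end{align}
Solving for $A$ and $\sigma$, we find
\begin{equation}
\label{eq:plane}
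A=s_W\hat W^3+c_W\hat B,\qquad\sqrt{x-a}\;\sigma=\hat Z .
\end{equation}
It follows that $(\hat W^3,\hat B,\bm X)$ is a basis of the fields.

The inverse kinetic matrix in this basis is the Gram matrix of the coefficient vectors. The vector for $\hat W^3$ has unit length by the first sum rule. It is orthogonal to that for $\hat B$ by the second, and to those for $X_i$ by construction. Thus $\hat W^3$ is canonical and has no kinetic mixing.

On the plane $\bm X=\bm0$, Eq.~(\ref{eq:plane}) shows that the kinetic form is
\begin{equation}
A^2+(x-a)\sigma^2=(\hat W^3)^2+\hat B^2 ,
\end{equation}
so $\hat B$ has the correct normalization. A linear transformation among the $X_i$ makes their block the unit matrix. The remaining $\hat BX_i$ entries define $\beps$, and positivity gives $|\beps|<c_W$. This is Eq.~(\ref{eq:kin}).

The combinations $\hat Z$ and $X_i$ do not contain $A$ and form a basis for the $Z_n$. The mass form $\sum_nm_n^2Z_n^2$ is therefore positive definite in $(\hat Z,\bm X)$. On $\bm X=\bm0$, the third sum rule reduces it to
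\begin{equation}
m_Z^2x^2\sigma^2=\frac{m_W^2}{c_W^2}\,\hat Z^2 .
\end{equation}
Completing the square in $\hat Z$ gives Eq.~(\ref{eq:mass}), with some $\beps_Z$ and a positive definite $M_X^2$. Finally, Eq.~(\ref{eq:expand}) turns the prescribed fermion couplings into $gT_3\hat W^3+g'Y\hat B$, as required.

\section{Higgs sector}
\label{app:Higgs}

Two doublets are enough to realize any $\beps_Z$ and any positive definite $M_X^2$. Let $\Phi_1$ be neutral under the dark symmetries and give the fermion masses. With $\tan\beta=v_2/v_1$, assign to $\Phi_2$ the charges
\begin{equation}
\bm q_2=\frac{g_Z\,\beps_Z}{2\sin^2\beta}.
\end{equation}
The doublets then contribute $\tilde m_Z^2\cot^2\beta\;\beps_Z\beps_Z^T$ to $M_X^2$. For sufficiently large $\tan\beta$, the remainder is positive definite and can be supplied by singlet VEVs or Stueckelberg terms. This existence statement does not impose perturbativity, which would remove extreme parts of the allowed regions.

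For $N=1$, introduce a singlet $\Phi_d$ with the same dark charge as $\Phi_2$, and write $g_d=|q_2|$. The potential
\begin{align}
V={}&\lambda\Bigl(|\Phi_1|^2+|\Phi_2|^2-\frac{v^2}2\Bigr)^2
+\lambda_d\Bigl(|\Phi_d|^2-\frac{v_d^2}2\Bigr)^2\nonumber\\
&+\mu^2\Bigl|\Phi_2-\frac{\sqrt2\tan\beta}{v_d}\,\Phi_d\Phi_1\Bigr|^2
\end{align}
is renormalizable and gauge invariant. For positive $\lambda$, $\lambda_d$, and $\mu^2$, it is a sum of squares that vanishes only on the gauge orbit of the desired vacuum. That vacuum is therefore the global minimum.

A common rescaling of the two doublet VEVs leaves the last two terms zero. The corresponding field is a mass eigenstate with squared mass $2\lambda v^2$, and it has SM-like couplings to the fermions and the $W$. The charged scalar has mass $\mu/\cos\beta$, and
\begin{equation}
M_X^2=g_d^2\bigl(v^2\sin^2\beta\cos^2\beta+v_d^2\bigr).
\end{equation}
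For example, the last column of Table~\ref{tab:bench} is obtained with $g_d=1$, $\tan\beta\simeq0.12$, and $v_d\simeq110~\mathrm{GeV}$. With $\mu=500~\mathrm{GeV}$, the coefficient of $|\Phi_d|^2|\Phi_1|^2$ is about $0.6$. The solution with $S=T=0$ is thus realized with perturbative couplings.

\end{document}
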